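\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
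\newcommand{\sa}{\mathsf a}
\newcommand{\sn}{\mathsf s}
\newcommand{\sz}{\mathsf z}
\newcommand{\bn}{\mathbf n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathop{}\!\mathrm{d}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\title[Optimal boundary estimates for stochastic parabolic equations]{Optimal Schauder estimates and boundary exponents of the Dirichlet problem for stochastic parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for second-order stochastic parabolic equations whose coefficients are random, H\"older continuous in space and measurable in time. We find necessary and sufficient conditions for the global Schauder estimate in stochastic H\"older spaces: the gradient noise is tangent to the boundary, and two ratios of coefficients are H\"older continuous in time on the boundary in a conditional sense. For arbitrary gradient noise we prove a weighted Schauder estimate and determine the exact range of weights. The threshold is a persistence exponent of Brownian motion above a Brownian wall. It also gives the sharp range of weights in the Sobolev theory of Krylov and Lototsky.
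\end{abstract}

\maketitle

\section{Introduction}

The smoothness of solutions of a stochastic parabolic equation near the boundary depends on the direction of its gradient noise. We examine this dependence for the It\^o equation
\[
\md u=(a^{ij}D_{ij}u+b^iD_iu+cu+f)\md t+(\sigma^{ik}D_iu+\nu^ku+g^k)\md w^k_t
\]
in a domain $G\subset\R^n$, with zero Dirichlet condition and predictable coefficients and free terms. Our aim is to decide when a Schauder estimate holds up to the boundary, and to find the optimal substitute when it does not.

In Sobolev spaces, Krylov~\cite{Kr94} dealt with the blow-up of derivatives at the boundary by means of weights. Krylov and Lototsky~\cite{KL} built the weighted $L^p$-theory in a half-space, and Kim~\cite{Kim} extended it to $C^1$ domains. Their range of weights shrinks as the noise grows. Kim and Ryu~\cite[Section~2.2]{KR} recently recorded the sharp range as an open problem. Unweighted estimates require compatibility conditions; see Flandoli~\cite{Fl} and Du~\cite{Du20}, where necessity is also discussed in special cases.

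In H\"older spaces, the Cauchy problem was solved by Mikulevi\v cius~\cite{Mi} for a special class of equations and by Du and Liu~\cite{DL} in general. Weighted estimates for a special class in a half-space are in~\cite{MP}. The closest work to ours is that of Du~\cite{Du26}. He proved the global $C^{2+\alpha}$ estimate assuming that the noise is tangent to $\partial G$ and that the traces of all $a^{ij}$ and $b^i$ are H\"older continuous in time with values in $L^\infty(\Omega)$. For deterministic equations, the role of time regularity at the boundary was studied by Lieberman~\cite{Li} and Dong and Zhang~\cite{DZ}.

Much less is known for noise that is not tangent. Krylov~\cite{Kr03} showed that the pathwise H\"older exponent at the boundary can be arbitrarily small. It is positive by results of Krylov~\cite{Kr03b} in one dimension and Gerencs\'er~\cite{Ge} for sufficiently regular coefficients. Ledger~\cite{Le} found the sharp weighted $L^2$ regularity for the homogeneous equation with constant coefficients on a half-line, in terms of Brownian motion in a wedge. Our exponent for $\gamma=2$ is his.

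We first prove the estimate of~\cite{Du26} under weaker hypotheses (Theorem~\ref{thm:schauder}), and we show that these hypotheses are necessary (Theorem~\ref{thm:necessity}). We then drop all compatibility conditions and all time regularity. To each equation and each moment $\gamma\ge2$ we attach an exponent $\lambda\in(0,1]$. The problem is solvable in the Schauder class of functions decaying like $\operatorname{dist}(x,\partial G)^\theta$ if and only if $\theta<\lambda$ (Theorem~\ref{thm:weighted}). Under a mild condition, implied by the assumptions on $a$ in~\cite{Du26}, $\lambda$ depends only on $\gamma$ and on the relative strength of the normal noise (Proposition~\ref{prop:exponent}). Finally, we determine the sharp Krylov--Lototsky range (Theorem~\ref{thm:sobolev}). These results concern moments; we do not determine the optimal pathwise exponent.

The estimates come from a common argument. To bound the solution at a given scale, we restart the equation at a time that is much earlier in terms of that scale. The contribution of the restart value has a probabilistic representation and carries a small factor. The remainder is controlled by a weighted energy inequality of the type used in~\cite{KL}. For tangential noise we also use odd reflection, as in~\cite{Du26}, but an explicit extension of the boundary trace replaces the half-line lemma of that paper.

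Section~\ref{sec:main} states the results, and Section~\ref{sec:model} treats the model problem in a half-space. Sections~\ref{sec:schauder}--\ref{sec:sobolev} prove the results in the order in which they are stated.

\section{Main results}\label{sec:main}

Fix $T>0$, $\gamma\ge2$ and $\alpha\in(0,1)$, and put $Q_T=G\times(0,T]$ and $\Gamma_T=\partial G\times[0,T]$. The $w^k$ are independent Wiener processes on a filtered space $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions. With $\cL=a^{ij}D_{ij}+b^iD_i+c$ and $\cM^k=\sigma^{ik}D_i+\nu^k$, the problem is
\begin{equation}\label{eq:main}
\md u=(\cL u+f)\md t+(\cM^ku+g^k)\md w^k_t\ \text{ in }Q_T,\qquad u=0\ \text{ on }\Gamma_T.
\end{equation}

We write $\|\cdot\|$ for the norm of $L^\gamma(\Omega)$ or $L^\gamma(\Omega;\ell_2)$. As in~\cite{DL,Du26}, H\"older norms of solutions and data are formed with this norm:
\begin{gather*}
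|h|_m=\max_{j\le m}\sup_{t,x}\|D^jh(t,x)\|,\qquad
[h]_\alpha=\sup_{t,\,x\ne y}\frac{\|h(t,x)-h(t,y)\|}{|x-y|^\alpha},\qquad |h|_{m+\alpha}=|h|_m+[D^mh]_\alpha,\\
|h|_{(m+\alpha,\alpha/2)}=|h|_m+\sup_{(t,x)\ne(s,y)}\frac{\|D^mh(t,x)-D^mh(s,y)\|}{|x-y|^\alpha+|t-s|^{\alpha/2}}.
\end{gather*}
The underlying set is added as a subscript when needed. Free terms are identified if they agree for almost all times.

\begin{definition}
An \emph{It\^o field} is a predictable field $u$, twice continuously differentiable in $x\in G$ as an $L^\gamma(\Omega)$-valued function, such that $\md u(t,x)=\bD u(t,x)\md t+\bS^ku(t,x)\md w^k_t$ for each $x$, with predictable $\bD u$ and $\bS u$. It is a \emph{quasi-classical solution} of the equation in \eqref{eq:main} if $\bD u=\cL u+f$ and $\bS u=\cM u+g$.
\end{definition}

The following two assumptions are in force throughout.

\begin{assumption}\label{ass:par}
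The matrix $a$ is symmetric, and $\kappa I+\sigma\sigma^*\le2a\le KI$ for some $\kappa,K>0$.
\end{assumption}

\begin{assumption}\label{ass:coef}
The domain $G\ne\R^n$ is uniformly of class $C^{2+\alpha}$, and may be unbounded. The coefficients are predictable. For all $(t,\omega)$, the $C^\alpha(\bar G)$ norms of $a,b,c$ and the $C^{1+\alpha}(\bar G;\ell_2)$ norms of $\sigma,\nu$ are at most $K_0$.
\end{assumption}

Let $d$ be the distance to $\partial G$. It is of class $C^{2+\alpha}$ near $\partial G$, and $\bn=Dd$ is the inward normal. On $\Gamma_T$ put
\[
\sa=a^{ij}\bn_i\bn_j,\qquad \sn^k=\sigma^{ik}\bn_i,\qquad
\rho=\sup_{z\in\partial G}\esssup_{t,\omega}\frac{|\sn(t,z)|^2}{2\sa(t,z)}\in[0,1).
\]
We extend $\sa$ to $\bar G$ as a convex combination of $a^{ij}D_id\,D_jd$ and $K/2$, using a cut-off. Consider the conditions:
\begin{itemize}
\item[(T)] $\rho=0$, that is, the noise is tangent to $\partial G$.
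\item[(C)] There is $K_1$ such that both $q=a\bn/\sa$ and $q=\cL d/\sa$ satisfy
\[
\E\bigl[|q(t,z)-q(s,z)|^\gamma\,\big|\,\cF_s\bigr]\le K_1|t-s|^{\gamma\alpha/2}\quad\text{a.s.},\qquad z\in\partial G,\ 0\le s<t<T.
\]
\end{itemize}
We call $(\phi,f,g)$ \emph{admissible at time $s$} if $\phi$ is $\cF_s$-measurable, $f$ and $g$ are predictable,
\[
\cD:=|\phi|_{2+\alpha}+|f|_\alpha+|f/\sa|_{(\alpha,\alpha/2);\partial G\times[s,T)}+|g|_{1+\alpha}<\infty,
\]
and $\phi$, $g$ and $\cL(s)\phi+f(s)$ vanish on $\partial G$.

\begin{theorem}[Global Schauder estimate]\label{thm:schauder}
Assume \textup{(T)} and \textup{(C)}. For all $s\in[0,T)$ and all data admissible at time $s$, problem \eqref{eq:main} on $[s,T]$ with $u(s)=\phi$ has a unique quasi-classical solution with finite norm $|u|_{(2+\alpha,\alpha/2)}$. It satisfies
\begin{equation}\label{eq:schauder}
|u|_{(2+\alpha,\alpha/2)}\le Ce^{CT}\cD,
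\end{equation}
where $C$ depends only on $n,\alpha,\gamma,\kappa,K,K_0,K_1$ and $G$.
\end{theorem}

\begin{remark}
The hypotheses of~\cite[Theorems~2.1 and~2.2]{Du26} imply ours, so those theorems are contained in Theorem~\ref{thm:schauder}. If $a$ is a scalar matrix and $b$ is tangent to $\partial G$, then (C) holds with no time regularity at all. It also holds if $a$ and $b$ are Lipschitz functions of $w^1_t$, which the $L^\infty(\Omega)$ condition of~\cite{Du26} excludes in general.
\end{remark}

We turn to arbitrary noise. Let $B$ be a Brownian motion on an auxiliary space $(\Omega',\PP')$. For $z\in\partial G$, with $\sa$ and $\sn$ evaluated at $z$, put
\begin{equation}\label{eq:V}
\sz_t=\int_0^t\sn^k\md w^k+\int_0^t\sqrt{2\sa-|\sn|^2}\md B,\qquad
V^z_{s,t}(y)=\PP'\{y+\sz_t-\sz_r\ge0\text{ for all }r\in[s,t]\}.
\end{equation}
This is a random variable on $\Omega$. The \emph{boundary exponent} of the equation is
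\[
\lambda=\limsup_{y\downarrow0}\frac{\log\fm(y)}{\log y},\qquad
\fm(y)=\lim_{h\downarrow0}\ \sup_{z,\ 0<t-s\le h}\ \esssup_\omega\E\bigl[V^z_{s,t}(y\sqrt{t-s})^\gamma\,\big|\,\cF_s\bigr]^{1/\gamma}.
\]
For constant coefficients it becomes
\[
\Lambda(\gamma,\rho)=\limsup_{y\downarrow0}\frac{\log m_\rho(y)}{\log y},\qquad
m_\rho(y)=\bigl\|\PP'\{y+\sqrt\rho\,W_r+\sqrt{1-\rho}\,B_r\ge0\text{ for all }r\le1\}\bigr\|,
\]
where $W$ is a Brownian motion on $\Omega$. Both upper limits turn out to be limits. The almost sure analogue of $\Lambda$ was studied by Mallein and Mi\l o\'s~\cite{MM}.

\begin{proposition}[The boundary exponent]\label{prop:exponent}
\textup{(i)} One always has $\kappa/(\gamma K)\le\lambda\le\Lambda(\gamma,\rho)$.

\textup{(ii)} The equality $\lambda=\Lambda(\gamma,\rho)$ holds if $\rho=0$, or if
\begin{equation}\label{eq:var}
\lim_{h\downarrow0}\ \sup_{z,\ 0<t-s\le h}\ \esssup_\omega\operatorname{Var}\bigl(\sa(t,z)\,|\,\cF_s\bigr)=0.
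\end{equation}

\textup{(iii)} One has
\[
\frac1{1+(\gamma-1)\rho}\le\Lambda(\gamma,\rho)\le\Lambda(2,\rho)=\frac{\pi}{\pi+2\arcsin\rho}.
\]
For integer $\gamma$, the number $\gamma\Lambda(\gamma,\rho)$ is the positive root $p$ of $p(p+\gamma-2)=\mu_1$. Here $\mu_1$ is the first Dirichlet eigenvalue of the regular simplex in $\mathbb S^{\gamma-1}$ with dihedral angles $\arccos(-\rho)$.
\end{proposition}

Condition \eqref{eq:var} holds if $\sa$ is nonrandom, or uniformly continuous in time with values in $L^\infty(\Omega)$. It cannot be omitted from (ii); see Remark~\ref{rem:example}.

Let $\delta=d\wedge1$, let $B_x$ be the ball of radius $\delta(x)/2$ about $x$, and put
\[
|h|^{(\theta)}_{m+\alpha}=\sup_{x\in G}\Bigl(\sum_{j\le m}\delta(x)^{j-\theta}|D^jh|_{0;B_x}+\delta(x)^{m+\alpha-\theta}[D^mh]_{\alpha;B_x}\Bigr).
\]
Let $X_\theta$ be the Banach space of It\^o fields with $u(0)=0$, and $Y_\theta$ that of predictable pairs $(f,g)$, with the norms
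\[
\|(f,g)\|_{Y_\theta}=|f|^{(\theta-2)}_\alpha+|g|^{(\theta-1)}_{1+\alpha},\qquad
\|u\|_{X_\theta}=|u|^{(\theta)}_{2+\alpha}+\|(\bD u,\bS u)\|_{Y_\theta}.
\]
For $0<\theta\le1$, the space $Y_\theta$ contains every pair with $|f|_\alpha+|g|_{1+\alpha}<\infty$, whatever its boundary values.

\begin{theorem}[Optimal weighted Schauder estimate]\label{thm:weighted}
Let $0<\theta\le1$. Problem \eqref{eq:main} has a solution in $X_\theta$ for every $(f,g)\in Y_\theta$ if and only if $\theta<\lambda$. In that case the solution is unique, and
\begin{equation}\label{eq:weighted}
\|u\|_{X_\theta}+|u|_{(\theta,\theta/2)}\le C\|(f,g)\|_{Y_\theta}
\end{equation}
with $C$ independent of $f$ and $g$.
\end{theorem}

The threshold is thus exact for each individual equation. This leads to the converse of Theorem~\ref{thm:schauder}.

\begin{theorem}[Necessity]\label{thm:necessity}
\textup{(i)} Suppose that all data $(0,f,0)$ admissible at time $0$ have a solution satisfying \eqref{eq:schauder}, with a fixed $C$. Then \textup{(T)} holds.

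\textup{(ii)} Suppose that for all $s$, all data admissible at time $s$ have a solution satisfying \eqref{eq:schauder}, with a fixed $C$. Then \textup{(T)} and \textup{(C)} hold.
\end{theorem}

For the last result let $G=\R^n_+=\{x_1>0\}$, and put
\[
\langle h\rangle_{m,\mu}^\gamma=\sum_{j\le m}\E\int_{Q_T}x_1^{\mu-2}|x_1^jD^jh|^\gamma\md x\md t.
\]
Let $\cH_\mu$ consist of the predictable $u$ with $u(0)=0$ and $\md u=\bD u\md t+\bS^ku\md w^k$ in the sense of distributions, for which the norm $\langle u\rangle_{2,\mu}+\langle x_1^2\bD u\rangle_{0,\mu}+\langle x_1\bS u\rangle_{1,\mu}$ is finite.

\begin{theorem}[Sharp weights in Sobolev spaces]\label{thm:sobolev}
Let $G=\R^n_+$, let $a$ and $\sigma$ be independent of $x$, and let $b,c,\nu$ vanish. Let $1-\gamma<\mu<1$. If
\begin{equation}\label{eq:range}
\mu>1-\gamma\Lambda(\gamma,\rho),
\end{equation}
then \eqref{eq:main} has a unique solution in $\cH_\mu$ whenever $\langle x_1^2f\rangle_{0,\mu}+\langle x_1g\rangle_{1,\mu}<\infty$, and its norm is at most a constant times this quantity. If $a$ and $\sigma$ are nonrandom constants, then \eqref{eq:range} is also necessary for this conclusion.
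\end{theorem}

\begin{remark}
The weight parameter of~\cite{KL} is $\vartheta=\mu+n+\gamma-2$. The sharp range is therefore
\[
n-1+\gamma\bigl(1-\Lambda(\gamma,\rho)\bigr)<\vartheta<n-1+\gamma.
\]
The range in~\cite{KL} has $1/(1+(\gamma-1)\rho)$ in place of $\Lambda$, for a constant $\rho$ with $\sigma\sigma^*\le2\rho a$. This is exactly the lower bound in Proposition~\ref{prop:exponent}(iii), which comes from hypercontractivity. For $\gamma=2$ that bound is strict whenever $\rho>0$.
\end{remark}

\section{The model problem in a half-space}\label{sec:model}

In this section $a(t)$ and $\sigma(t)$ are predictable, independent of $x$, and satisfy Assumption~\ref{ass:par}. We consider
\begin{equation}\label{eq:model}
\md u=(a^{ij}D_{ij}u+f)\md t+(\sigma^{ik}D_iu+g^k)\md w^k_t\ \text{ in }\R^n_+,\qquad u=0\ \text{ on }\Sigma=\{x_1=0\}.
\end{equation}
This class of equations is invariant under parabolic scaling. A solution with zero initial value, and its free terms, are extended by zero to earlier times. A variational solution is one in $L^2(\Omega\times(s,T);H^1_0(\R^n_+))$.

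We use the interior estimate of Du and Liu~\cite[Corollary~4.2 and Section~5]{DL}; see also~\cite[Section~4]{Du26}. Let the coefficients of \eqref{eq:main} satisfy our assumptions in $B_2$, and let $u$ be a quasi-classical solution there with $u(0)=0$ and $|u|_{2+\alpha;B_2}<\infty$. Then
\begin{equation}\label{eq:interior}
|u|_{2+\alpha;B_1}\le C\bigl(|u|_{0;B_2}+|f|_{\alpha;B_2}+|g|_{1+\alpha;B_2}\bigr),
\end{equation}
with $C$ independent of $T$.

\subsection{Representation and decay}
Let $B$ now be $n$-dimensional, and put
\[
\xi_t=\int_0^t\sigma^{\cdot k}\md w^k,\qquad \eta_t=\int_0^t(2a-\sigma\sigma^*)^{1/2}\md B,\qquad Z_r=x+(\xi+\eta)_t-(\xi+\eta)_r.
\]
For fixed $\omega$, the process $\eta$ is Gaussian with independent increments. Define
\[
S_{t,s}\phi(x)=\E'\bigl[\phi(Z_s)\,\one\{Z^1_r\ge0\text{ for all }r\in[s,t]\}\bigr].
\]
Then $S_{t,s}1(x)=V_{s,t}(x_1)$, where $V$ is given by \eqref{eq:V} with $\sa=a^{11}$ and $\sn=\sigma^{1\cdot}$. Representations of this kind are familiar from filtering theory; compare~\cite{Kr03,Le}.

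\begin{lemma}\label{lem:rep}
Let $\phi$ be $\cF_s$-measurable and $f$ predictable, both square integrable, and let $g=0$. The variational solution of \eqref{eq:model} with $u(s)=\phi$ equals $S_{t,s}\phi+\int_s^tS_{t,r}f(r)\md r$ almost everywhere.
\end{lemma}

\begin{proof}
Extend $\phi$ and $f$ by zero. Let $u_k$ solve the equation in $\R^n$ with the extra drift $-k\one_{\{x_1<0\}}u_k$. By the It\^o--Wentzell formula~\cite[Section~4]{Kr99}, $u_k(t,x-\xi_t)$ solves, for almost every $\omega$, a parabolic equation with leading matrix $a-\frac12\sigma\sigma^*$. The Feynman--Kac formula shows that $u_k$ is the asserted expression, with the indicator replaced by $\exp(-k|\{r:Z^1_r<0\}|)$. By dominated convergence, $u_k$ tends to the asserted expression in $L^2$.

The energy inequality bounds $\E\iint(|Du_k|^2+k\one_{\{x_1<0\}}u_k^2)$ uniformly in $k$. Hence the limit takes values in $H^1_0(\R^n_+)$. It satisfies the equation against test functions supported in $\R^n_+$, so it is the variational solution.
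\end{proof}

\begin{lemma}\label{lem:decay}
Let $\phi$ be $\cF_0$-measurable and $3/4\le t\le1$.

\textup{(a)} For $j\ge2$ and $\ell>0$, one has $\|S_{t,0}\phi(x+\ell e_j)-S_{t,0}\phi(x)\|\le C\ell|\phi|_0$.

\textup{(b)} For $x_1\le1/2$ and $q>n$,
\[
\|S_{t,0}\phi(x)\|\le C_q\bigl(\mathfrak v\,|\log x_1|^q+x_1\bigr)\int_{\R^n_+}\frac{\|\phi(y)\|}{(1+|x-y|)^q}\md y,
\]
where $\mathfrak v=\esssup\E[V_{t-1/2,t}(x_1)^\gamma\,|\,\cF_{t-1/2}]^{1/\gamma}$.
\end{lemma}

\begin{proof}
Under $\PP'$, the density of $Z_0$ at $y$ is at most $Ce^{-c|y-x-\xi_t|^2}\le Ce^{|\xi_t|}e^{-|y-x|}$. Since $\E[e^{\gamma|\xi_t|}\,|\,\cF_0]\le C$, Minkowski's inequality gives
\begin{equation}\label{eq:gauss}
\|S_{t,0}\phi(x)\|\le C\int e^{-|x-y|}\|\phi(y)\|\md y.
\end{equation}

(a) Let $\tilde S$ correspond to $a-\frac\kappa4e_j\otimes e_j$. Then $S_{t,0}\phi=\tilde S_{t,0}(\phi*p)$, where $p$ is the Gaussian density of variance $\kappa t/2$ in the variable $x_j$. Tangential translations commute with $\tilde S$, and $\|p(\cdot+\ell)-p\|_{L^1}\le C\ell$. Now apply \eqref{eq:gauss} to $\tilde S$.

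(b) Let $M=2|\log x_1|$. By \eqref{eq:gauss}, the part of $\phi$ outside $B_M(x)$ contributes at most $Cx_1\int e^{-|x-y|/2}\|\phi(y)\|\md y$. For the other part, impose $Z^1_r\ge0$ only on $[t-1/2,t]$. Under $\PP'$, the variable $\eta_{t-1/2}$ is independent of this piece of the path and has a bounded density. So this part contributes at most $CV_{t-1/2,t}(x_1)\int_{B_M(x)}|\phi|$ pointwise. Conditioning on $\cF_{t-1/2}$ bounds its norm by $C\mathfrak v\int_{B_M(x)}\|\phi\|$, and (b) follows.
\end{proof}

\subsection{A weighted energy estimate}
Put $\varpi(x)=x_1/(1+x_1)$, and fix $x^0\in\overline{\R^n_+}$. The constants below do not depend on $x^0$.

\begin{lemma}\label{lem:energy}
Let $0<\mu_0<1$. Let $v$ be the variational solution of \eqref{eq:model} on $[0,1]$ with $v(0)=0$, where $f,g\in L^\gamma$ are supported in a compact subset of $\R^n_+$. Then
\[
\int_0^1\!\!\int\varpi^{\mu_0-2}e^{-|x-x^0|}\|v\|^\gamma\le C\int_0^1\!\!\int\varpi^{\mu_0-2}e^{-|x-x^0|}\bigl(\|\varpi^2f\|^\gamma+\|\varpi g\|^\gamma\bigr).
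\]
\end{lemma}

\begin{proof}
For $\iota\in(0,1)$ put $\varpi_\iota(x)=\varpi(x+\iota e_1)$ and $\psi=\varpi_\iota^{\mu_0}\exp(-\sqrt{1+|x-x^0|^2})$. We have
\[
D_{11}\varpi^{\mu_0}\le-\mu_0(1-\mu_0)\varpi^{\mu_0-2}(1+x_1)^{-4},\qquad |D_1\varpi^{\mu_0}|\le\varpi^{\mu_0-1}.
\]
Hence $a^{ij}D_{ij}\psi\le(C-2c\varpi_\iota^{-2})\psi$ for some $c>0$.

Let $\Phi(0)=\Phi'(0)=0$ and $\Phi''(v)=(|v|\wedge k)^{\gamma-2}$. Then $|\Phi'|\le C\Phi^{1-1/\gamma}$ and $\Phi''\le C\Phi^{1-2/\gamma}$, uniformly in $k$. Apply It\^o's formula to $\int\psi\Phi(v)\md x$ (see~\cite{Kr13}) and integrate by parts, using $\Phi(v)=0$ on $\Sigma$. Since $\frac12|\sigma^*Dv+g|^2\le a^{ij}D_ivD_jv+C|g|^2$, we get
\[
\frac{\md}{\md t}\E\int\psi\Phi(v)\le\E\int\Bigl(\Phi(v)a^{ij}D_{ij}\psi+C\psi\Phi(v)^{1-1/\gamma}|f|+C\psi\Phi(v)^{1-2/\gamma}|g|^2\Bigr).
\]
By Young's inequality, the last two terms are at most $\psi\varpi_\iota^{-2}\bigl(c\Phi(v)+C|\varpi_\iota^2f|^\gamma+C|\varpi_\iota g|^\gamma\bigr)$. Apply Gronwall's inequality, then let $k\to\infty$ and $\iota\to0$.
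\end{proof}

\begin{lemma}\label{lem:restart}
Let $0<\theta\le1$. Let $u$ be a quasi-classical solution of \eqref{eq:model} on $[0,1]$ with bounded support, such that $\|u\|+x_1\|Du\|+x_1^2\|D^2u\|=O(x_1^\theta)$. Suppose that $f=f_0+f_1$, where $f_0$ is predictable and bounded with bounded support, and that
\[
\varpi^2\|f_1\|+\varpi\|g\|\le\cE\,(1+|x-x^0|)\,\varpi^\theta.
\]
Then every set $\cC\subset(B_1(x^0)\cap\R^n_+)\times(0,1)$ of positive measure contains a point at which
\[
\Bigl\|u(t,x)-S_{t,0}u(0)(x)-\int_0^tS_{t,r}f_0(r)(x)\md r\Bigr\|\le C_\theta|\cC|^{-1/\gamma}\cE.
\]
\end{lemma}

\begin{proof}
Let $\chi_\eps(x_1)$ be a standard cut-off, equal to $0$ for $x_1\le\eps$ and to $1$ for $x_1\ge2\eps$. By Lemma~\ref{lem:rep},
\[
v_\eps=\chi_\eps u-S_{t,0}(\chi_\eps u(0))-\int_0^tS_{t,r}(\chi_\eps f_0(r))\md r
\]
is a variational solution with zero initial value. Its free terms are $\chi_\eps f_1-2a^{1j}\chi_\eps'D_ju-a^{11}\chi_\eps''u$ and $\chi_\eps g-\sigma^{1\cdot}\chi_\eps'u$.

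Apply Lemma~\ref{lem:energy} with $\mu_0=1-\theta/2$, so that $\mu_0-1+\gamma\theta>0$. The right-hand side is at most $C\cE^\gamma+O(\eps^{\mu_0-1+\gamma\theta})$. Letting $\eps\to0$, we find that the integral over $\cC$ of the $\gamma$th power of the norm in question is at most $C\cE^\gamma$.
\end{proof}

\subsection{Time increments}

\begin{lemma}\label{lem:time}
For an It\^o field $v$ on $\R^n_+$ or $\R^n$, and for $R\ge1$,
\begin{align*}
\|D_{ij}v(t,x)-D_{ij}v(s,x)\|&\le C|t-s|^{\alpha/2}\bigl(R^\alpha[D_{ij}v]_\alpha+R^{\alpha-1}([\bD v]_\alpha+[D\bS v]_\alpha)\bigr),\\
\|Dv(t,x)-Dv(s,x)\|&\le C|t-s|^{1/2}\bigl(|D^2v|_0+|\bD v|_0+|D\bS v|_0\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Put $v_\ell(x)=\int v(x+\ell y)\varphi(y)\md y$, where $\varphi\in C_c^\infty(\R^n_+)$ has unit mass. Then $\|D_{ij}(v-v_\ell)\|\le C\ell^\alpha[D_{ij}v]_\alpha$. By the Burkholder--Davis--Gundy inequality, the increment of $D_{ij}v_\ell$ has norm at most
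\[
C|t-s|\ell^{\alpha-2}[\bD v]_\alpha+C|t-s|^{1/2}\ell^{\alpha-1}[D\bS v]_\alpha.
\]
Take $\ell=R|t-s|^{1/2}$. The second inequality follows in the same way with $R=1$.
\end{proof}

\subsection{The estimate for tangential noise}

\begin{proposition}\label{prop:model}
Let $\sigma^{1\cdot}=0$. Let $u$ be a quasi-classical solution of \eqref{eq:model} with bounded spatial support and $u(0)=0$. Suppose that $N=|u|_{2+\alpha}$ and $\cD_0=|u|_0+|f|_\alpha+|g|_{1+\alpha}$ are finite. Then, with constants independent of $T$,
\begin{align}
|D_{ij}u|_{(\alpha,\alpha/2)}&\le\eps N+C_\eps\cD_0\qquad(j\ge2,\ \eps>0),\label{eq:mixed}\\
N&\le C\bigl(\cD_0+|D_{11}u|_{(\alpha,\alpha/2);\Sigma}\bigr).\label{eq:normal}
\end{align}
\end{proposition}

\begin{proof}
\textit{Step 1. Tangential differences.}
Fix $j\ge2$ and put $\Delta_\ell v(x)=v(x+\ell e_j)-v(x)$. We claim that
\begin{equation}\label{eq:A}
A:=\sup_{\ell>0}\ell^{-2-\alpha}|\Delta_\ell^4u|_0\le\eps N+C_\eps\cD_0.
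\end{equation}
Fix $t_0$, $\ell$ and $R\ge1$, and put $r=R\ell$. Define
\[
z(t,x)=\ell^{-2-\alpha}(\Delta_\ell^3u)(t_0+r^2(t-1),rx),\qquad v=\Delta_{1/R}z.
\]
Then $|z|_0\le CN$ and $|v|_2\le CR^2N$. The field $v$ solves a model problem whose free terms have norm at most $CR^2\cD_0$.

By Lemma~\ref{lem:decay}(a), $\|S_{t,0}v(0)\|\le CN/R$ for $t\ge3/4$. Fix $x^0$, and let $\cC=(B_\iota(x^0)\cap\R^n_+)\times(1-\iota^2,1)$ with $\iota\le1/2$. By the equation, $v$ differs on $\cC$ from $v(1,x^0)$ by at most $C_R\iota(N+\cD_0)$ in norm. Lemma~\ref{lem:restart} with $\theta=1$ and $f_0=0$ gives
\[
\|v(1,x^0)\|\le CN/R+C_R\iota(N+\cD_0)+C_{R,\iota}\cD_0.
\]
Choosing first $R$ and then $\iota$ proves \eqref{eq:A}.

\textit{Step 2. Mixed derivatives.}
Take $\varphi\in C_c^\infty(1,2)$ of unit mass, and define $P_L$ by $u-P_Lu=\int\Delta_{L\tau}^4u\,\varphi(\tau)\md\tau$. Then $P_L$ is convolution in $x_j$ with a smooth kernel at scale $L$. Therefore
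\[
|u-P_Lu|_0\le CL^{2+\alpha}A,\qquad |DD_{ij}P_Lu|_0=|D_jP_L(DD_iu)|_0\le CL^{\alpha-1}N.
\]
Let $|x-y|=\ell$ and $L=R\ell$. Since $[D^2(u-P_Lu)]_\alpha\le CN$, interpolation at scale $\ell/R$ gives
\[
|D^2(u-P_Lu)|_0\le C(\ell/R)^\alpha N+C(\ell/R)^{-2}L^{2+\alpha}A.
\]
Consequently
\[
\|D_{ij}u(t,x)-D_{ij}u(t,y)\|\le C\ell^\alpha\bigl((R^{\alpha-1}+R^{-\alpha})N+R^{4+\alpha}A\bigr).
\]
With \eqref{eq:A}, this gives $[D_{ij}u]_\alpha\le\eps N+C_\eps\cD_0$ for every $\eps$. Lemma~\ref{lem:time} with large $R$ gives the same bound for the time seminorm. Interpolation bounds the supremum norm, and \eqref{eq:mixed} follows.

\textit{Step 3. The normal derivative.}
Let $h=D_{11}u|_\Sigma$. As $u$ vanishes on $\Sigma$, so do its drift and noise. Thus, for almost all $(t,\omega)$,
\begin{equation}\label{eq:trace}
a^{11}h+2\sum_{j\ge2}a^{1j}D_{1j}u+f=0,\qquad g=0\qquad\text{on }\Sigma.
\end{equation}
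Take $\varphi\in C_c^\infty((0,1)\times\R^{n-1})$ of unit mass and a cut-off $\chi(x_1)$ equal to one near zero. Put
\[
\bar h(t,x)=\iint h(t-x_1^2\tau,x'-x_1y')\varphi(\tau,y')\md\tau\md y',\qquad E=\tfrac12x_1^2\chi(x_1)\bar h.
\]
The field $E$ is predictable, and $E(0)=0$. For $2k+m\ge1$ we have $\|\partial_t^kD^m\bar h\|\le Cx_1^{\alpha-2k-m}|h|_{(\alpha,\alpha/2)}$. Hence $D^3E$ and $D\partial_tE$ are $O(x_1^{\alpha-1})$, and
\[
|E|_{2+\alpha}+|\partial_tE|_\alpha\le C|h|_{(\alpha,\alpha/2)}.
\]
On $\Sigma$ we have $D_{11}E=h$, while $E$, $\partial_tE$, $DE$ and the other second derivatives vanish.

Let $a_0$ be the matrix $a$ with the entries $a^{1j},a^{j1}$, $j\ge2$, replaced by zero. The pair $(a_0,\sigma)$ is parabolic because $\sigma^{1\cdot}=0$. The field $v=u-E$ solves the model equation for this pair, with free terms
\[
F=f+2\sum_{j\ge2}a^{1j}D_{1j}u+a_0^{ij}D_{ij}E-\partial_tE,\qquad H=g+\sigma^{i\cdot}D_iE.
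\]
By \eqref{eq:trace}, the fields $v$, $D_{11}v$, $F$ and $H$ vanish on $\Sigma$. Their odd extensions therefore keep their regularity and satisfy the same equation in $\R^n$. By \eqref{eq:interior} and \eqref{eq:mixed},
\[
N\le C\bigl(|v|_0+|F|_\alpha+|H|_{1+\alpha}+|E|_{2+\alpha}\bigr)\le C\eps N+C_\eps\cD_0+C|h|_{(\alpha,\alpha/2)}.
\]
A small $\eps$ gives \eqref{eq:normal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:schauder}}\label{sec:schauder}

For $z\in\partial G$, let $\Psi_z$ have first component $d$, and let its other components be the coordinates of $x-z$ in an orthonormal tangent frame at $z$. These maps flatten $\partial G$ in neighborhoods of a fixed size, with uniform $C^{2+\alpha}$ bounds. A tilde denotes a transformed object. On $\Sigma$ we have $\tilde a^{11}=\sa$ and $\tilde\sigma^{1\cdot}=\sn$. If $v=0$ on $\partial G$, then on $\Sigma$
\begin{equation}\label{eq:B}
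\frac{\cL v}{\sa}=D_{11}\tilde v+\sum_{j\ge2}\ell^jD_{1j}\tilde v+\beta D_1\tilde v,\qquad
\ell^j=\frac{2a\bn\cdot D\Psi_z^j}{\sa},\quad\beta=\frac{\cL d}{\sa}.
\end{equation}
For an adapted field $q$, write $\beta(t)q(t)-\beta(s)q(s)=\beta(t)(q(t)-q(s))+(\beta(t)-\beta(s))q(s)$, and condition the last term on $\cF_s$. The same applies to $\ell^j$. Condition (C) then yields
\begin{equation}\label{eq:mult}
|\beta q|_{(\alpha,\alpha/2);\Sigma}+|\ell^jq|_{(\alpha,\alpha/2);\Sigma}\le C|q|_{(\alpha,\alpha/2);\Sigma}.
\end{equation}
By (T), \eqref{eq:B} and \eqref{eq:mult}, the data $(0,f+\cL\phi,g+\cM\phi)$ for $u-\phi$ are admissible, with norm at most $C\cD$. So we may assume that $\phi=0$ and, after a time shift, that $s=0$.

Let $X$ be the space of It\^o fields vanishing at $t=0$ and on $\Gamma_T$, with norm $|u|_{2+\alpha}+|\bD u|_\alpha+|\bS u|_{1+\alpha}$. Lemma~\ref{lem:time}, applied in charts, gives
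\begin{equation}\label{eq:timeG}
|u|_{(2+\alpha,\alpha/2)}\le C\|u\|_X,\qquad |Du|_{(\alpha,\alpha/2)}\le C\bigl(|u|_2+|\bD u|_0+|\bS u|_1\bigr).
\end{equation}

\textit{Step 1. The a priori estimate.}
Let $u\in X$ be a solution, and put $N=|u|_{2+\alpha}$. In the chart at $z$, let $v=\zeta\tilde u$, where $\zeta=1$ on $B_r$ and $\zeta=0$ outside $B_{2r}$. Then $v$ solves \eqref{eq:model} with coefficients $\tilde a(t,0)$ and $\tilde\sigma(t,0)$. By the product rule, its free terms $F,H$ satisfy
\[
|F|_\alpha+|H|_{1+\alpha}\le Cr^\alpha N+C_r(|u|_2+\cD).
\]
On the boundary, $\cL u/\sa=-f/\sa$. By \eqref{eq:B}--\eqref{eq:timeG},
\[
|D_{11}v|_{(\alpha,\alpha/2);\Sigma}\le C\sum_{j\ge2}|D_{1j}v|_{(\alpha,\alpha/2)}+C_r(|u|_2+\cD).
\]
Here and in the preceding display, $C$ does not depend on $r$. Insert this into \eqref{eq:normal}, and use \eqref{eq:mixed} with a small fixed $\eps$. We obtain $|v|_{2+\alpha}\le Cr^\alpha N+C_r(|u|_2+\cD)$.

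Take the supremum over $z$, and use \eqref{eq:interior} away from the boundary. This gives the same bound for $N$. Choosing $r$ small and interpolating $|u|_2$, we find $N\le C(|u|_0+\cD)$, with $C$ independent of $T$. The equation then implies
\[
|u|_{0;Q_t}^2\le Ce^t\int_0^te^{-\tau}\bigl(|u|_{0;Q_\tau}^2+\cD^2\bigr)\md\tau.
\]
Gronwall's inequality gives $\|u\|_X\le Ce^{CT}\cD$. This proves \eqref{eq:schauder} and uniqueness.

\textit{Step 2. Existence.}
We use the method of continuity in the following form. If each member of a norm-continuous family of operators, indexed by an interval, is bounded below, and one member is onto, then all are onto.

Let $Y$ be the space of predictable pairs $(F,g)$ with $F(0)=g=0$ on $\partial G$ and with finite norm $|F|_\alpha+|F|_{(\alpha,\alpha/2);\Gamma_T}+|g|_{1+\alpha}$. By (T) and \eqref{eq:B}--\eqref{eq:timeG}, the operators
\[
\cT_1u=\bigl((\bD u-\cL u)/\sa,\ \bS u-\cM u\bigr),\qquad \cT_0u=\bigl(\bD u/K-\Delta u,\ \bS u\bigr)
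\]
are bounded from $X$ to $Y$. The operator $\cT_0$ is onto by~\cite[Theorem~2.2]{Du26}, used only for the stochastic heat equation.

The operator $\cT_\tau=\tau\cT_1+(1-\tau)\cT_0$ has the same form as $\cT_1$, with
\[
\cL_\tau=\sa_\tau\bigl(\tau\cL/\sa+(1-\tau)\Delta\bigr),\qquad \cM_\tau=\tau\cM,\qquad \sa_\tau=\bigl(\tau/\sa+(1-\tau)/K\bigr)^{-1}.
\]
Here $\sa_\tau$ is the normal coefficient of $\cL_\tau$, and (T) and (C) hold. Moreover, $\cL_\tau$ is a convex combination of $\cL$ and $K\Delta$, in which $\cL$ has weight $\tau\sa_\tau/\sa\ge\tau$. So the equation is parabolic. By Step~1 every $\cT_\tau$ is bounded below, and hence $\cT_1$ is onto. \qed

\section{Proof of Proposition~\ref{prop:exponent}}\label{sec:exponent}

\textit{Step 1. The lower bound in \textup{(i)}.}
By scaling, take $[s,t]=[0,1]$. Let $R_r=\max_{r'\le r}\sz_{r'}-\sz_r$, so that $V_{0,1}(y)=\PP'\{R_1\le y\}$. Put
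\[
\tau=1+y^2-r,\qquad \zeta=\frac{R_r^2}{2K\tau},\qquad \Phi_r=\tau^{-\kappa/(2K)}e^{-\zeta}.
\]
The running maximum increases only when $R_r=0$, and $\md\langle\sz\rangle=2\sa\md r$. So the drift of $\Phi$ is
\[
\frac{\Phi}{\tau}\Bigl(\frac{\kappa-2\sa}{2K}-\zeta\Bigl(1-\frac{2\sa}K\Bigr)\Bigr)\le0.
\]
We have $\Phi_0\le1$, and $\Phi_1\ge cy^{-\kappa/K}$ on $\{R_1\le y\}$. Hence $\E[V^\gamma|\cF_0]\le\E[V|\cF_0]\le Cy^{\kappa/K}$, and $\lambda\ge\kappa/(\gamma K)$.

\textit{Step 2. The upper bound in \textup{(i)}.}
Given $\eps>0$, choose $z$ and $a_0\in[\kappa/2,K/2]$ such that the predictable set
\[
\mathcal P=\{(r,\omega):|\sn|^2/(2\sa)>\rho-\eps,\ |\sa-a_0|<\eps\}
\]
has positive measure. It can be approximated in measure by finite disjoint unions of rectangles $(s,t]\times A$ with $A\in\cF_s$. So $\mathcal P$ has density at least $1-\eps$ in one such rectangle. After subdividing, we may assume that $h=t-s\le\eps$.

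Write $\sn^k\md w^k=|\sn|\md W$ for a Brownian motion $W$ on $\Omega$. Put $\bar\sz=\sqrt{2a_0}(\sqrt\rho\,W+\sqrt{1-\rho}\,B)$, and define $\bar V$ from $\bar\sz$ as in \eqref{eq:V}. Let $\Theta$ be the oscillation of $\sz-\bar\sz$ on $[s,t]$. Doob's inequality gives $\E[\E'\Theta^2\,|\,A]\le C\eps h$. Also,
\[
V_{s,t}(y\sqrt h)\ge\bar V_{s,t}(y\sqrt h/2)-\PP'\{\Theta>y\sqrt h/2\}.
\]
The variable $\bar V$ is independent of $\cF_s$. Taking $\gamma$th moments given $A$ and letting $\eps\to0$, we get $\fm(y)\ge m_\rho(y/(2\sqrt K))$. Thus $\lambda\le\Lambda(\gamma,\rho)$.

\textit{Step 3. Proof of \textup{(ii)}.}
If $\rho=0$, the reflection principle gives $\fm(y)\asymp y$, and $\lambda=\Lambda=1$. Let $\rho>0$, and take independent Brownian motions $B^1,B^2$ on $\Omega'$. Define $W$ by
\[
\sqrt{2\rho\sa}\md W=\sn^k\md w^k+\sqrt{2\rho\sa-|\sn|^2}\md B^1.
\]
By L\'evy's theorem, $(W,B^2)$ is a planar Brownian motion for the product filtration. Without changing $V$, we may take $\md\sz=\sqrt{2\sa}(\sqrt\rho\md W+\sqrt{1-\rho}\md B^2)$.

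On $[s,t]$, let $\bar\sz$ and $\bar V$ be obtained by replacing $\sa(r)$ in the last formula with $\bar\sa(r)=\E[\sa(r)|\cF_s]$. Apply Jensen's inequality in $B^1$. Given $\cF_s$, a deterministic time change and a time reversal then give
\begin{equation}\label{eq:jensen}
\E[\bar V_{s,t}(y)^\gamma\,|\,\cF_s]\le m_\rho\Bigl(y\Big/\sqrt{\textstyle\int_s^t2\bar\sa\md r}\Bigr)^\gamma.
\end{equation}
By \eqref{eq:var} and Doob's inequality, the oscillation $\Theta$ of $\sz-\bar\sz$ satisfies $\E[\E'\Theta^2\,|\,\cF_s]=o(h)$ uniformly, where $h=t-s$. Since $V(y\sqrt h)\le\bar V(2y\sqrt h)+\PP'\{\Theta>y\sqrt h\}$, we get $\fm(y)\le m_\rho(2y/\sqrt\kappa)$. Thus $\lambda\ge\Lambda(\gamma,\rho)$.

\textit{Step 4. Proof of \textup{(iii)}.}
Let $A_y$ be the event that $y+W\ge0$ on $[0,1]$, so that $\PP(A_y)\asymp y$. By Mehler's formula, $m_\rho(y)$ is the $L^\gamma$ norm of the Ornstein--Uhlenbeck operator with correlation $\sqrt\rho$ applied to $\one_{A_y}$. Nelson's theorem~\cite{Ne} says that this operator is a contraction from $L^{1+(\gamma-1)\rho}$ to $L^\gamma$. Hence
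\begin{equation}\label{eq:nelson}
cy\le m_\rho(y)\le Cy^{1/(1+(\gamma-1)\rho)}\qquad(0<y\le1).
\end{equation}
Moreover, $m_\rho$ increases with $\gamma$, so $\Lambda(\gamma,\rho)\le\Lambda(2,\rho)$.

For integer $\gamma$, $m_\rho(y)^\gamma$ is the probability that $\gamma$ Brownian motions with mutual correlation $\rho$, started at $y$, stay nonnegative until time $1$. A linear map turns this into the survival probability of a standard Brownian motion in the cone over the stated simplex. By~\cite{De,BS}, this probability is comparable to $y^p$, where $p>0$ and $p(p+\gamma-2)=\mu_1$. For $\gamma=2$ the cone is a wedge of angle $\pi/2+\arcsin\rho$, and $p$ is $\pi$ divided by this angle. \qed

\begin{remark}\label{rem:example}
Condition \eqref{eq:var} cannot be dropped. Our example adapts the fast-then-slow control of Gurel-Gurevich, Peres and Zeitouni~\cite{GPZ}. Take $G=(0,\infty)$, $T=1$, $q\le1/2$, $\rho=1-q$ and $\sigma=\sqrt{2\rho a}$. On $I_j=(1-q^j,1-q^{j+1}]$, let $a=1$ until $\xi=\int\sigma\md w$ has risen by $2q^{j/2}$, and let $a=q$ afterwards.

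Consider the event that this rise occurs in $I_j$, that $\xi$ oscillates by at most $q^{(j+1)/2}/2$ on the rest of $I_j$, and that $\sz-\xi$ oscillates by at most $q^{(j+1)/2}/2$ on $I_j$. Given the past, its probability is at least an absolute constant $p_0>0$. On this event, if $R\le q^{j/2}$ at the start of $I_j$, then $R\le q^{(j+1)/2}$ at its end.

Use $J$ consecutive stages on $[1-q^i,1]$, and bound the oscillation of $\sz$ on the remaining interval by Doob's inequality. This gives $\fm(Cq^{J/2})\ge p_0^J/2$ for all $J$. Hence $\lambda\le2\log p_0/\log q$, which is less than $1/\gamma\le\Lambda(\gamma,\rho)$ for small $q$.
\end{remark}

\section{Proof of Theorem~\ref{thm:weighted}}\label{sec:weighted}

Let $\cT u=(\bD u-\cL u,\bS u-\cM u)$. This operator is bounded from $X_\theta$ to $Y_\theta$. For $u\in X_\theta$, the bound on $Du$ and the Burkholder--Davis--Gundy inequality give
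\begin{equation}\label{eq:osc}
\|u(t,x)-u(s,y)\|\le C\iota\,\delta(x)^\theta\|u\|_{X_\theta}\quad\text{if }|x-y|+|t-s|^{1/2}\le\iota\delta(x),\ \iota\le1/2.
\end{equation}
Since also $\|u\|\le\delta^\theta\|u\|_{X_\theta}$, we have $|u|_{(\theta,\theta/2)}\le C\|u\|_{X_\theta}$ for $0<\theta\le1$.

We shall use the following localization. Let $0<\theta\le1$, $N=\|u\|_{X_\theta}$ and $\cT u=(f,g)$. Let $\zeta$ be a fixed cut-off in the chart at $z$, equal to one near the origin. Then $\zeta\tilde u$ solves \eqref{eq:model} with coefficients $\tilde a(t,0)$, $\tilde\sigma(t,0)$ and free terms $\zeta\tilde f+F$, $\zeta\tilde g+H$, where
\begin{equation}\label{eq:freeze}
x_1^2\|F\|+x_1\|H\|\le CN|x|^\alpha x_1^\theta.
\end{equation}
Indeed, freezing the coefficients produces a factor $O(|x|^\alpha)$. The lower-order terms and the commutators have an extra factor $x_1\le|x|$. The function $V$ of this model is $V^z$.

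\textit{Step 1. The a priori estimate for $0<\theta<\lambda$.}
Put $\cD=\|(f,g)\|_{Y_\theta}$. Rescaling \eqref{eq:interior} to balls of radius comparable to $\delta(x)$ gives
\begin{equation}\label{eq:N}
N\le C\Bigl(\cD+\sup_{Q_T}\delta^{-\theta}\|u\|\Bigr).
\end{equation}
Fix $y\in(0,1/4)$. Consider a point $(t_0,x_0)$ with $d(x_0)=yr$ and $r\le r_0$, where $r_0$ is small. Let $z$ be the boundary point nearest to $x_0$, and put
\[
\hat u(t,x)=r^{-\theta}(\zeta\tilde u)(t_0+r^2(t-1),rx).
\]
Then $\hat u(1,ye_1)=r^{-\theta}u(t_0,x_0)$ and $\|\hat u\|\le CNx_1^\theta$. By \eqref{eq:freeze}, Lemma~\ref{lem:restart} applies with $x^0=0$, $f_0=0$ and $\cE=C(\cD+r^\alpha N)$. We take $\cC=B_{\iota y}(ye_1)\times(1-\iota^2y^2,1)$ with $\iota$ small.

If $r_0$ is small enough in terms of $y$, the definition of $\fm$ and Lemma~\ref{lem:decay}(b) with $q=n+2$ give
\[
\|S_{t,0}\hat u(0)\|\le CN\bigl(\fm(3y)|\log y|^{n+2}+y\bigr)\quad\text{on }\cC.
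\]
Together with \eqref{eq:osc}, this yields
\[
\delta(x_0)^{-\theta}\|u(t_0,x_0)\|\le CN\Bigl(y^{-\theta}\bigl(\fm(3y)|\log y|^{n+2}+y\bigr)+\iota\Bigr)+C_{y,\iota}(\cD+r_0^\alpha N).
\]
Since $\theta<\lambda\le1$, we can choose $y$, then $\iota$, and then $r_0$, so that the total coefficient of $N$ is as small as we please. From \eqref{eq:N} we get
\[
N\le C\Bigl(\cD+\sup_{d(x)\ge yr_0}\|u\|\Bigr).
\]
The same bound holds on each $[0,t]$ for the corresponding norm $N(t)$. Where $d(x)\ge yr_0$, we have $\|u(t,x)\|^2\le C\int_0^tN(\tau)^2\md\tau$. Gronwall's inequality gives $N\le C\cD$, which proves \eqref{eq:weighted} and uniqueness.

\textit{Step 2. Existence for $0<\theta<\lambda$.}
Put $\theta_0=\kappa/(2\gamma K)$. By Proposition~\ref{prop:exponent}(i), Step~1 applies with $0<\theta\le\theta_0$ to every equation with parabolicity constants $\kappa,K$.

Start with $\cL=(K/2)\Delta$ and $\cM=0$. Multiply $(f,g)\in Y_{\theta_0}$ by cut-offs that vanish where $\delta\le\eps$ and equal one where $\delta\ge C\eps$. The resulting data are admissible, bounded in $Y_{\theta_0}$, and convergent in $Y_{\theta_0/2}$. Theorem~\ref{thm:schauder} provides solutions in $X\subset X_{\theta_0}$. By Step~1 they are bounded in $X_{\theta_0}$ and converge in $X_{\theta_0/2}$, so their limit is a solution in $X_{\theta_0}$. The method of continuity along $\tau\cL+(1-\tau)(K/2)\Delta$ and $\tau\cM$ now shows that $\cT:X_{\theta_0}\to Y_{\theta_0}$ is onto for the given equation.

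Let $\psi\asymp\delta$ be a regularized distance, with $|D^k\psi|\le C_k\delta^{1-k}$. Multiplication by $\psi^\theta$ maps $X_0$ and $Y_0$ isomorphically onto $X_\theta$ and $Y_\theta$. The operators
\begin{equation}\label{eq:conj}
\psi^{-\theta}\cT\psi^\theta:X_0\to Y_0
\end{equation}
depend polynomially on $\theta$, with bounded operators as coefficients. They are bounded below for $0<\theta<\lambda$, and the one with $\theta=\theta_0$ is onto. Hence all of these are onto.

\textit{Step 3. A family of test solutions.}
Let $y>0$ be small and $M=|\log y|$. Let $z\in\partial G$, $0\le s<s+r^2\le T$, $A\in\cF_s$ and $p=\PP(A)^{1/\gamma}$, where $r$ is small in terms of $y$. Take $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Put
\begin{equation}\label{eq:test}
f=\one_A\,r^{-2}\,\sa\,\Bigl(\frac{(t-s)^+}{r^2}\wedge1\Bigr)\chi\Bigl(\frac{\Psi_z}{Mr}\Bigr),\qquad g=0.
\end{equation}
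Then $\|(f,0)\|_{Y_\theta}\le CM^2r^{-\theta}p$ for $0<\theta<2$. Let $u\in X_{\theta_0}$ be the solution, which vanishes up to time $s$. Put $\hat u(t,x)=(\zeta\tilde u)(s+r^2t,rx)$.

\begin{lemma}\label{lem:lower}
For $0\le t\le1$ one has $\|\hat u\|\le CM^2p\,x_1^{\theta_0}$. Moreover,
\[
\|\one_AV^z_{s,s+r^2}(ry)\|\le C\sup_{t\le1,\ |x|\le3y}\|\hat u(t,x)\|+(Cy^2+C_yr^\alpha)p.
\]
\end{lemma}

\begin{proof}
The first claim follows from Step~1. For the second we work in the rescaled variables. By \eqref{eq:freeze}, Lemma~\ref{lem:restart} applies with $\theta=\theta_0$, $x^0=0$ and $\cE=CM^2r^\alpha p$. Here $f_0$ is the rescaled $f$, so that $f_0\ge\frac\kappa2t\,\one_A\one_{B_M}$.

Take $\cC=B_{y/2}(\frac52ye_1)\times(1-y^4,1)$. On $\cC$ we have $x_1\ge2y$, and therefore
\begin{align*}
\int_0^tS_{t,\tau}f_0(\tau)(x)\md\tau&\ge c\one_A\Bigl(V_{0,t}(x_1)-\PP'\bigl\{\sup_{\tau\le t}|Z_\tau|\ge M\bigr\}\Bigr),\\
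V_{0,t}(x_1)&\ge V_{0,1}(y)-\PP'\{|\sz_1-\sz_t|>y\}.
\end{align*}
By the exponential martingale inequality, the $\gamma$th moments of the two subtracted probabilities, given $\cF_0$, are at most $C(e^{-cM^2}+e^{-c/y^2})\le Cy^{2\gamma}$. Since $\hat u(0)=0$, evaluating at the point provided by Lemma~\ref{lem:restart} proves the claim.
\end{proof}

\textit{Step 4. Necessity of $\theta<\lambda$.}
Suppose that $\cT:X_\theta\to Y_\theta$ is onto. It is injective, because $X_\theta\subset X_{\theta\wedge\theta_0}$. So it is an isomorphism. By the continuity of \eqref{eq:conj}, it is also an isomorphism for some $\theta'\in(\theta,2)$.

By uniqueness, the test solution of Step~3 lies in $X_{\theta'}$. Hence $\|\hat u\|\le CM^2p\,x_1^{\theta'}$, with $C$ independent of $y,z,s,r$ and $A$. Apply Lemma~\ref{lem:lower}, divide by $p$, take the supremum over $A$, $s$ and $z$, and let $r\to0$. We obtain
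\[
\fm(y)\le C|\log y|^2y^{\theta'},\qquad\text{so that}\qquad \liminf_{y\downarrow0}\frac{\log\fm(y)}{\log y}\ge\theta'>\theta.
\]
Thus $\theta<\lambda$. Since the argument applies to every $\theta<\lambda$, it also shows that the upper limit defining $\lambda$ is a limit. \qed

\section{Proof of Theorem~\ref{thm:necessity}}\label{sec:necessity}

(i) With $f$ as in \eqref{eq:test}, the data $(0,f,0)$ are admissible at time $0$, and $\cD\le Cr^{-2-\alpha}p$. The solution given by the hypothesis lies in $X_{\theta_0}$, so it is the test solution. Estimate \eqref{eq:schauder} gives $[D^2\hat u]_\alpha\le Cp$.

By Lemma~\ref{lem:lower}, $\|\hat u\|\le CM^2p$ on the unit half-ball. Interpolation gives $\|D\hat u\|\le CM^2p$ there, and hence $\|\hat u\|\le CM^2p\,x_1$. The second part of Lemma~\ref{lem:lower} yields $\fm(y)\le Cy|\log y|^2$. By Proposition~\ref{prop:exponent},
\[
1\le\lambda\le\frac{\pi}{\pi+2\arcsin\rho},
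\]
so $\rho=0$.

(ii) Condition (T) follows from (i). Fix $s$ and $z$. Let $\phi$ be the nonrandom function that equals $\zeta x_1$, or $\zeta x_1x_j$ with $j\ge2$, in the chart at $z$. Put
\[
f(t)=-\frac{\sa(t)}{\sa(s)}\cL(s)\phi,\qquad g=0.
\]
These data are admissible at time $s$; let $u$ be the solution. For $A\in\cF_s$, the field $\one_Au$ solves the problem with data $(\one_A\phi,\one_Af,0)$, and it is the only solution by Theorem~\ref{thm:weighted}. So \eqref{eq:schauder} and \eqref{eq:timeG} give
\[
\|\one_AD^m(u(t)-\phi)\|\le C\PP(A)^{1/\gamma}|t-s|^{\alpha/2},\qquad m=1,2.
\]

Let $\mathcal B(t)v$ denote the value of \eqref{eq:B} at $(t,z)$. The drift of $u$ vanishes at $z$, so $\mathcal B(t)u(t)=\mathcal B(s)\phi$ almost surely for almost every $t>s$. For such $t$,
\[
(\mathcal B(t)-\mathcal B(s))\phi=-\mathcal B(t)(u(t)-\phi).
\]
The left-hand side equals $\beta(t,z)-\beta(s,z)$ or $\ell^j(t,z)-\ell^j(s,z)$. The $\ell^j/2$ are the tangential components of $a\bn/\sa$ at $z$, and the normal component is $1$. As $A$ is arbitrary, the inequality in (C) holds for every $s$ and almost every $t>s$.

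Given $s<s'<T$, apply it to the pairs $(s,t)$ and $(s',t)$ along a suitable sequence $t\downarrow s'$. The triangle inequality gives it for $(s,s')$. \qed

\section{Proof of Theorem~\ref{thm:sobolev}}\label{sec:sobolev}

We use two facts from~\cite[Section~3]{KL}. First, the conclusion of the theorem holds for $0<\mu<1$. Second, for every real $\mu$, a solution $u\in\cH_\mu$ satisfies
\[
\|u\|_{\cH_\mu}\le C\bigl(\langle u\rangle_{0,\mu}+\langle x_1^2f\rangle_{0,\mu}+\langle x_1g\rangle_{1,\mu}\bigr).
\]
The latter is the whole-space estimate of~\cite{Kr99}, localized to dyadic strips. As in \eqref{eq:conj}, conjugation by powers of $x_1$ turns the operators for different $\mu$ into a norm-continuous family. For sufficiency it is therefore enough to prove, under \eqref{eq:range}, that
\begin{equation}\label{eq:sob}
\langle u\rangle_{0,\mu}\le C\bigl(\langle x_1^2f\rangle_{0,\mu}+\langle x_1g\rangle_{0,\mu}\bigr),\qquad u\in\cH_\mu.
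\end{equation}

\textit{Step 1. Proof of \eqref{eq:sob}.}
Cut-offs of $u$ converge to $u$ in $\cH_\mu$, so we may assume that $u$ has compact support in $\R^n_+$. The random time change $t\mapsto\int_0^t2a^{11}$ preserves $\rho$ and changes the norms by bounded factors. Thus we may assume that $a^{11}=1/2$ and that the terminal time is a bounded stopping time $\tau$. Then \eqref{eq:jensen} applies to $V$ itself. Set $u$, $f$ and $g$ equal to zero outside $(0,\tau]$, and put
\[
U(x_1)=\iint\|u\|^\gamma\md x'\md t,\qquad F(x_1)=\iint\bigl(\|x_1^2f\|^\gamma+\|x_1g\|^\gamma\bigr)\md x'\md t.
\]

For $s\in\R$, let $v_s$ be the variational solution on $[s,s+1]$ with free terms $f,g$ and $v_s(s)=0$. By Lemma~\ref{lem:rep}, $|u(t)|\le|S_{t,s}u(s)|+|v_s(t)|$. Fix $y<1/4$, $q>n+1-\mu$ and $\mu_0\in(\mu\vee0,1)$. We integrate the $\gamma$th moment of this inequality over $x_1\in(y,2y)$, $x'\in\R^{n-1}$, $t-s\in(3/4,1)$ and $s\in\R$. For the first term we use Lemma~\ref{lem:decay}(b) and Jensen's inequality. For the second we use Lemma~\ref{lem:energy}, integrated over $x^0\in\Sigma$. With $\epsilon(y)=m_\rho(3y)|\log y|^q+y$, the result is the case $r=1$ of
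\[
\int_y^{2y}U(rh)\md h\le Cy\,\epsilon(y)^\gamma\int_0^\infty(1+h)^{n-1-q}U(rh)\md h+C\int_0^\infty\Bigl(\frac h{1+h}\Bigr)^{\mu_0-2}e^{-h/2}F(rh)\md h.
\]
Parabolic scaling gives this inequality for all $r>0$.

Multiply by $r^{\mu-2}$ and integrate in $r$, using $\int_0^\infty U(rh)r^{\mu-2}\md r=h^{1-\mu}\langle u\rangle_{0,\mu}^\gamma$. The integrals in $h$ converge by the choice of $q$ and $\mu_0$. We obtain
\[
\langle u\rangle_{0,\mu}^\gamma\le Cy^{\mu-1}\epsilon(y)^\gamma\langle u\rangle_{0,\mu}^\gamma+C_y\bigl(\langle x_1^2f\rangle_{0,\mu}^\gamma+\langle x_1g\rangle_{0,\mu}^\gamma\bigr).
\]
Since $1-\mu<\gamma\Lambda(\gamma,\rho)\le\gamma$, we can choose $y$ so that the first coefficient is at most $1/2$. This proves \eqref{eq:sob}.

\textit{Step 2. Sharpness.}
Let $a$ and $\sigma$ be constant, and scale so that $T=1$. If the conclusion holds for $\mu$, then by continuity it holds for some $\mu'\in(1-\gamma,\mu)$. Let $y$ be small and $M=|\log y|$, and take $f=\one_{B_M}$ and $g=0$. The solution $u\in\cH_{\mu'}$ satisfies $\langle u\rangle_{0,\mu'}\le CM^C$.

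We claim that $u=\int_0^tS_{t,r}f\md r$. Take compactly supported cut-offs $\chi_k$ with $\chi_ku\to u$ in $\cH_{\mu'}$. The free terms of $\chi_ku-\int_0^tS_{t,r}(\chi_kf)\md r$ tend to zero in the weighted norms. Lemma~\ref{lem:energy} with $\mu_0>\mu'$ then proves the claim.

As in Lemma~\ref{lem:lower}, for $t\ge1/2$, $|x'|<1/2$ and $y<x_1<2y$ we have
\[
\|u(t,x)\|\ge\tfrac12m_\rho(cy)-Cy^2.
\]
For small $y$ this is at least $\frac14m_\rho(cy)$, by \eqref{eq:nelson}. Integrating over this region gives $y^{\mu'-1}m_\rho(cy)^\gamma\le C|\log y|^C$. Hence $\gamma\Lambda(\gamma,\rho)\ge1-\mu'>1-\mu$, which is \eqref{eq:range}. \qed

\end{document}
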